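\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cS}{\mathscr{S}}
\newcommand{\uS}{\underline{\mathscr{S}}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Zmod}{Z\text{-}\mathrm{mod}}
\newcommand{\Zproj}{Z\text{-}\mathrm{proj}}

\begin{document}
\title[Transitive $2$-representations with small apex]
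{Transitive $2$-representations\\ of Soergel bimodules with small apex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every irreducible Coxeter system of finite rank, we describe the
$2$-representations of Soergel bimodules which vanish above the small
Kazhdan--Lusztig cell, without assuming simplicity, gradability or finiteness.
They are governed by deformations of modules over a Temperley--Lieb
$2$-category. If the Coxeter graph has finite labels and no triangles, these
deformations are the equivariant maps from the symmetric square of the
reflection representation to the centre of the module. We classify the finitary
transitive $2$-representations with small apex whenever the labels are finite,
and we determine for which Coxeter systems all of them factor through the
small quotient.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

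All categories and algebras below are defined over $\mathbb{C}$. Let $(W,S)$
be an irreducible Coxeter system with $2\leq|S|<\infty$ and Coxeter graph
$\Gamma$. Let $\cS$ be the ungraded $2$-category of Soergel bimodules for a
reflection faithful module $\mathfrak{h}$ as in \cite{EW1}. The non-identity
elements of $W$ with a unique reduced expression form a two-sided cell $\J$,
the \emph{small cell}. The \emph{small quotient} $\uS$ is the quotient of $\cS$
by the largest graded ideal which does not kill this cell.

Ko and Mazorchuk \cite{KM} proved that $\uS$ is finitary exactly when $\J$ is
finite. In that case their main theorem, \cite[Theorem~9]{KM}, puts the simple
transitive $2$-representations of $\uS$ in bijection with those of a dihedral
small quotient, which were studied in \cite{KMMZ,MT}. By
\cite[Theorem~11]{KM}, the gradable ones live on zig-zag categories of trees.
Since then, the classification of simple transitive $2$-representations has
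been reduced to Lusztig's asymptotic category. This was done in \cite{MMMTZ}
for finite $W$, with no need for gradability, and in \cite{MMV} for arbitrary
$W$ and any apex containing the longest element of a finite parabolic
subgroup, in particular for $\J$.

Much less is known without simplicity. The closest result we know is
\cite[Theorem~4]{MM}, which describes isotypic faithful $2$-representations of
a $\J$-simple fiat $2$-category as inflations of a cell $2$-representation.
It requires $\J$ to be strongly regular, which for the small cell means that
$\Gamma$ is a simply laced tree. See also \cite{CM} for extensions of
$2$-representations.

In this paper $W$ is arbitrary, and $2$-representations need neither be simple
nor factor through $\uS$. Call a $2$-representation of $\cS$ \emph{small} if it
kills the cells above $\J$, and \emph{pure} if it is generated by the images of
the bimodules $B_s$, $s\in S$. Transitive $2$-representations with apex $\J$
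have both properties. We prove the following.
\begin{itemize}
\item Pure small $2$-representations are the same as \emph{deformed
Temperley--Lieb data}, and those of $\uS$ are the undeformed ones
(Theorems~\ref{thmmain} and \ref{thmquot}). This extends the bijection of
\cite{KM} to a biequivalence for all pure $2$-representations
(Corollary~\ref{cordih}). Proposition~\ref{propenv} removes purity.
\item If $\Gamma$ has finite labels and no triangles, the deformations of a
datum with centre $\fz$ form the vector space
$\Hom_W(\Sym^2\mathfrak{h}^*,\fz)$ (Theorem~\ref{thmlin}). If $\Gamma$ is not
complete and $W$ is not of type $A_n$, $B_n$, $\widetilde{A}_n$ or
$\widetilde{C}_n$, a deformation consists of a central character and a
potential on the triangles of $\Gamma$ (Theorem~\ref{thmrigid}).
\item All transitive $2$-representations with apex $\J$ factor through $\uS$
if and only if $\Gamma$ has no triangles, the roots span $\mathfrak{h}^*$, and
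$W$ is not of type $A_n$, $B_n$ or $I_2(m)$ (Theorem~\ref{thmcrit}).
\item For finite labels, the finitary transitive $2$-representations with apex
$\J$ are classified by a coloured graph, a local algebra in a monoidal category
attached to it, and a deformation (Theorem~\ref{thmfin}).
\end{itemize}
As with inflations, arbitrary local algebras necessarily occur as parameters.
When $\Gamma$ has triangles, the answer involves explicit quadratic equations
which we do not solve in general.

We use several ideas from the literature. The multicoloured Temperley--Lieb
$2$-category and its relation to Soergel bimodules come from \cite{El,EL}; see
\cite{Xu} for the corresponding based ring. Dihedral actions on zig-zag
algebras are constructed in \cite{MT}, and zig-zag algebras inside
Temperley--Lieb categories appear in \cite{HL}. Our action of $W$ on $\fz$ is a
version of Bernstein's trace \cite{Be}, and the use of annular modules goes
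back to \cite{Jo}.

Section~\ref{s2} introduces Temperley--Lieb data and their deformations, and
Section~\ref{s3} relates them to $2$-representations. In Section~\ref{s4} we
study the deformation equations. Section~\ref{s5} treats finitary transitive
$2$-representations and their underlying categories.

\section{Temperley--Lieb data and their deformations}\label{s2}

\subsection{Notation}\label{s2.1}

Let $m_{st}$ be the order of $st$. The vertices $s,t$ of $\Gamma$ are
\emph{neighbours} if $m_{st}\geq3$, and then $m_{st}$ is the \emph{label} of
their edge. A \emph{triangle} is a set of three pairwise neighbouring vertices.

Put $V=\mathfrak{h}^*$ and $R=\Sym V$. As in \cite{EW1}, the simple roots
$\alpha_s\in V$ are linearly independent, so are the simple coroots, and the
operators $\partial_s(f)=(f-sf)/\alpha_s$ satisfy
\[
\partial_s(\alpha_t)=a_{st}:=-2\cos(\pi/m_{st}).
\]
Let $Q\subset V$ be the span of the roots. For $\mathfrak{h}$ of minimal
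dimension, $V=Q$ if and only if the matrix $(a_{st})$ is invertible. We have
$R=R^s\oplus R^s\alpha_s$ and $R^s=(\Sym V^s)[\alpha_s^2]$. For $s\neq t$, we
have $V=V^s+V^t$, and we put
\[
y_{st}=\partial_s(\alpha_s\alpha_t)=2\alpha_t-a_{st}\alpha_s\in V^s.
\]

Categories which are acted upon are additive and idempotent complete. For
natural transformations, $\otimes$ denotes horizontal composition and
juxtaposition denotes vertical composition.

\subsection{Temperley--Lieb data}\label{s2.2}

Let $\cA$ be the linear $2$-category with object set $S$ generated by
$1$-morphisms $X_{st}\colon t\to s$, for $s\neq t$, and by cups and caps
\[
\eta_{st}\colon\one_s\to X_{st}X_{ts},\qquad
\eps_{st}\colon X_{st}X_{ts}\to\one_s .
\]
The relations are the isotopy relations, the circle relation
$\eps_{st}\eta_{st}=a_{st}$ and, if $m=m_{st}<\infty$, the vanishing of the
Jones--Wenzl projector $p_{m-1}$ on both alternating words of length $m-1$ in
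$X_{st}$ and $X_{ts}$. In particular, $X_{st}=0$ if $m_{st}=2$.

A \emph{Temperley--Lieb datum}, or just a \emph{datum}, is a $2$-representation
of $\cA$. It consists of categories $\C_s$ and functors
$X_{st}\colon\C_t\to\C_s$ with cups and caps as above. We put
$\C=\prod_s\C_s$. If $s,t$ are neighbours, then $a_{st}\neq0$. Hence $\one_s$
is a summand of $X_{st}X_{ts}$, and an element of $\End(\one_s)$ which vanishes
on $X_{st}$ or on $X_{ts}$ is zero. As $\Gamma$ is connected, all $\C_s$ are
non-zero in a non-zero datum.

\begin{lemma}\label{lemideal}
Every non-zero $2$-ideal of $\cA$ contains $\id_{\one_s}$ for some $s$.
\end{lemma}

\begin{proof}
We work in the additive idempotent completion. Cut a word in the $X_{st}$ into
maximal blocks, each belonging to one edge of $\Gamma$. Suppose that every
block with label $m$ has length at most $m-2$. Put a Jones--Wenzl projector on
each block and call the image $Y$. The rules $Xp_k\cong p_{k+1}\oplus p_{k-1}$
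and $p_{m-1}=0$ show, by induction on length, that every word is a direct sum
of such $Y$.

A crossingless matching other than an identity joins two consecutive points at
its top or bottom. These lie in one block, so a projector kills the matching.
Thus there are no morphisms between different $Y$, and $\End(Y)$ is spanned by
the identity. A non-zero ideal therefore contains some $\id_Y$ and its trace.
This trace is $\id_{\one_s}$ times a product of numbers
$\pm\sin((k+1)\pi/m)/\sin(\pi/m)$ with $k\leq m-2$, read as $\pm(k+1)$ for
$m=\infty$. None of these is zero.
\end{proof}

\subsection{Data on one edge}\label{s2.3}

Each relation of $\cA$ involves only two colours. So a datum amounts to
categories $\C_s$ and an independent choice of structure on each edge.

For $3\leq m<\infty$, let $\cV_m$ be the spherical fusion category obtained
from the Temperley--Lieb category with circle value $-2\cos(\pi/m)$ by killing
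$p_{m-1}$. The structure on an edge with label $m$ is an action of $\cV_m$ on
$\C_s\times\C_t$ whose generator interchanges the factors. By \cite{EO},
indecomposable finite semisimple $\cV_m$-modules correspond to simply laced
Dynkin diagrams with Coxeter number $m$. Moreover, given the diagram on a fixed
set of simple objects, the module structure is unique up to isomorphism.

For $m=3$, the relations say that cups and caps are invertible and
$\eta_{st}=-\eps_{st}^{-1}$. The structure on such an edge is thus an adjoint
equivalence between $\C_s$ and $\C_t$.

\subsection{Deformations}\label{s2.4}

A \emph{deformation} of a datum consists of algebra homomorphisms
$R^s\to\End(\one_s)$ and $R\to\End(X_{st})$ and of natural transformations
\[
\mu_{stu}\colon X_{st}X_{tu}\to X_{su}\qquad(s,t,u\text{ distinct}),
\]
subject to the following conditions. Here $f\in R$, different letters denote
different elements of $S$, and
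$\delta_{stu}=(\mu_{sut}\otimes1)(1\otimes\eta_{ut})\colon X_{su}\to
X_{st}X_{tu}$.
\begin{enumerate}[(D1)]
\item The action of $R$ on $X_{st}$ extends those of $R^s$ on the left and of
$R^t$ on the right. Moreover, $\eps(f\otimes1)=\eps(1\otimes f)$ and
$\mu(f\otimes1)=\mu(1\otimes f)=f\mu$.
\item $\eps_{st}(f\otimes1)\eta_{st}=\partial_s(\alpha_tf)$ on $\C_s$.
\item $\alpha_t\otimes1+1\otimes\alpha_t=
(\alpha_s\otimes1)\eta\eps+\eta\eps(\alpha_s\otimes1)$ on $X_{st}X_{ts}$.
\item $\eps(\mu\otimes1)=\eps(1\otimes\mu)$ on $X_{st}X_{tu}X_{us}$.
\item $\alpha_t\otimes1+1\otimes\alpha_t=2\delta_{stu}\mu_{stu}$ on
$X_{st}X_{tu}$.
\item $\mu(\mu\otimes1)=\mu(1\otimes\mu)$ on $X_{st}X_{tu}X_{uv}$.
\end{enumerate}
By (D1) and isotopy, polynomials also slide along cups. Clearly $\mu_{stu}=0$
unless $\{s,t,u\}$ is a triangle. Deformed data are the $2$-representations of
the $2$-category with these generators and relations, so they form a
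$2$-category. Every datum has the \emph{trivial} deformation, in which $\mu=0$
and all homogeneous polynomials of positive degree act as zero.

\subsection{The zig-zag monad}\label{s2.5}

Suppose that the above structure is given and satisfies (D1). Define an
endofunctor $Z=\bigoplus_{s,t}Z_{st}$ of $\C$ by
\[
Z_{st}=X_{st}\quad(s\neq t),\qquad
Z_{ss}=R\otimes_{R^s}\one_s=\one_s\oplus\alpha_s\one_s.
\]
Let $\iota_s\colon\one_s\to Z_{ss}$ and $\tau_s\colon Z_{ss}\to\one_s$ be
induced by $R^s\subset R$ and by $\partial_s$. We extend $\mu$ to a product
$ZZ\to Z$. The components $\mu_{sst}$ and $\mu_{stt}$ are given by the action
of $R$. For $s\neq t$, the pairing $(f,g)\mapsto\partial_s(fg)$ being perfect,
there is a unique $\mu_{sts}$ such that
\begin{equation}\label{eqmu}
\tau_sf\mu_{sts}=\eps_{st}(f\otimes1)\qquad\text{for all }f\in R.
\end{equation}
Explicitly,
$2\mu_{sts}=\iota_s\eps_{st}(\alpha_s\otimes1)+\alpha_s\iota_s\eps_{st}$. This
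product is $R$-bilinear and has unit $\iota$.

\begin{lemma}\label{lemassoc}
The product on $Z$ is associative if and only if {\rm(D3)--(D6)} hold.
\end{lemma}

\begin{proof}
Consider $Z_{st}Z_{tu}Z_{uv}$. If two consecutive indices agree, associativity
follows from $R$-bilinearity. Assume that they do not. If all indices are
distinct, associativity is (D6). If $v=s$, it is (D4) by \eqref{eqmu}.

If $v=t$, the two products are maps $X_{st}X_{tu}X_{ut}\to X_{st}$. Turn the
last strand upwards using $\eta_{ut}$. Then $2\mu(1\otimes\mu)$ becomes
$\alpha_t\otimes1+1\otimes\alpha_t$, while $2\mu(\mu\otimes1)$ becomes the
right hand side of (D5) if $u\neq s$, and of (D3) if $u=s$.

The remaining case, $u=s$ and $v\neq t$, is the mirror image of the first of
these. It gives (D5) with $\delta_{stu}$ replaced by
$(1\otimes\mu_{tsu})(\eta_{st}\otimes1)$, and the latter equals $\delta_{stu}$
by (D4).
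\end{proof}

For a deformed datum, we call $Z$ its \emph{zig-zag monad}. Let $\Zmod$ be the
category of $Z$-modules in $\C$, and let $\Zproj$ be the full subcategory of
summands of free modules.

\section{Small $2$-representations of Soergel bimodules}\label{s3}

\subsection{$2$-representations}\label{s3.1}

A \emph{$2$-representation} of $\cS$ is a linear action on a category $\M$. It
is \emph{finitary} if $\M$ is equivalent to the category of finitely generated
projective modules over a finite dimensional algebra. A non-zero
$2$-representation is \emph{transitive} if each non-zero object generates it
under the action, sums and summands, and \emph{simple} if it has no non-trivial
invariant ideals. We use the same words for data.

Let $B_w$, for $w\in W$, be the indecomposable Soergel bimodules. We call $\M$
\emph{small} if $B_w$ acts as zero for all $w\notin\J\cup\{e\}$, and
\emph{pure} if each object is a summand of a sum of objects $B_sN$. A
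transitive $2$-representation has \emph{apex} $\J$ if it is small and some
$B_s$ acts non-trivially. It is then pure.

Let $\cI$ be the largest graded tensor ideal of $\cS$ containing no $\id_{B_w}$
with $w\in\J$, see \cite[Lemma~6]{KM}. Thus $\uS=\cS/\cI$, and all
$2$-representations of $\uS$ are small.

\subsection{One-colour relations}\label{s3.2}

By a \emph{Frobenius action} on $\M$ we mean a homomorphism
$R\to\End(\mathrm{Id}_{\M})$ and Frobenius algebras
$(B_s,\nabla_s,u_s,\Delta_s,d_s)$ among the endofunctors of $\M$ which satisfy
the one-colour relations of \cite{EW2}:
\begin{equation}\label{eqone}
d_su_s=\alpha_s,\qquad \nabla_s\Delta_s=0,\qquad
f\otimes1-1\otimes s(f)=\partial_s(f)\,u_sd_s.
\end{equation}

We use the correspondence between Frobenius monads and biadjunctions
\cite{St,La} in the following form. A Frobenius action is equivalent to an
$R$-linear structure on $\M$, together with $R^s$-linear categories $\C_s$ and
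biadjoint $R^s$-linear functors $E_s\colon\M\to\C_s$ and $F_s\colon\C_s\to\M$
whose units and counits
\[
\mathrm{Id}\xrightarrow{u_s}F_sE_s\xrightarrow{d_s}\mathrm{Id},\qquad
\one_s\xrightarrow{\iota_s}E_sF_s\xrightarrow{\tau_s}\one_s
\]
satisfy
\begin{equation}\label{eqsing}
d_su_s=\alpha_s,\qquad\tau_sf\iota_s=\partial_s(f),\qquad
\alpha_s\iota_s\tau_s+\iota_s\tau_s\alpha_s=2.
\end{equation}
Here $f$ acts between $E_s$ and $F_s$. The last two relations identify $E_sF_s$
with $R\otimes_{R^s}\one_s$.

Indeed, given such functors, put $B_s=F_sE_s$. The second relation in
\eqref{eqsing} gives $\nabla_s\Delta_s=0$. The third, rotated by one strand,
gives the last relation in \eqref{eqone} for $f=\alpha_s$, and hence for all
$f$. Conversely, let $\C_s$ be the idempotent completion of the co-Kleisli
category of $B_s$. Then $F_s$ is faithful and each object of $\C_s$ is a
summand of some $E_sN$. So the last two relations in \eqref{eqsing} can be
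checked between $F_s$ and $E_s$. There they become
$\nabla_s(1\otimes f\otimes1)\Delta_s=\partial_s(f)$ and the usual
decomposition of the identity of $B_sB_s$, both consequences of \eqref{eqone}.
The constructions are functorial. They are mutually inverse because $\one_s$ is
a summand of $E_sF_s$ and $\C_s(E_sN,E_sN')=\M(B_sN,N')$.

For $s\neq t$, put
\begin{equation}\label{eqX}
X_{st}=E_sF_t,\qquad\eps_{st}=\tau_s(1\otimes d_t\otimes1),\qquad
\eta_{st}=(1\otimes u_t\otimes1)\iota_s.
\end{equation}
These satisfy the isotopy relations, and
$\eps_{st}\eta_{st}=\partial_s(\alpha_t)=a_{st}$. Let $\varphi$ be a
combination of Temperley--Lieb diagrams with outer colours $s$ and $t$. Then
$F_s\varphi E_t$ is the combination of Soergel diagrams obtained by retracting
each region onto a tree, as in \cite{El,EL}. It vanishes if and only if
$\varphi$ acts as zero.

\subsection{Relations modulo the higher cells}\label{s3.3}

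\begin{proposition}\label{proppres}
Small $2$-representations of $\cS$ are the same as Frobenius actions for which
\eqref{eqX} is a Temperley--Lieb datum.
\end{proposition}

\begin{proof}
By \cite[Theorem~6.30]{EW2}, the category of Bott--Samelson bimodules is
generated by the one-colour morphisms and the $2m_{st}$-valent vertices, subject
to \eqref{eqone} and to relations in two and three colours.

Let $w_{st}$ be the longest element of a finite group $\langle s,t\rangle$. The
$2m_{st}$-valent vertex factors through $B_{w_{st}}$. The composite of two such
vertices is the idempotent with image $B_{w_{st}}$, and it is the retract of
$p_{m_{st}-1}$, see \cite{El}. Every $w\notin\J\cup\{e\}$ has a reduced
factorization $xw_{st}y$, and then $B_w$ is a summand of $B_xB_{w_{st}}B_y$.
Hence a $2$-representation is small if and only if all $2m_{st}$-valent
vertices act as zero, and also if and only if all $p_{m_{st}-1}$ do.

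Conversely, take a Frobenius action in which the $p_{m_{st}-1}$ vanish, and let
the $2m_{st}$-valent vertices act as zero. The relation for a dot on such a
vertex holds, since its other side is the retract of $p_{m_{st}-1}$ with a dot
attached. In the remaining relations every term contains a $2m_{st}$-valent
vertex, except possibly for the lower terms of the relation of type $H_3$.

What is left of that relation is a degree zero combination $\psi$ of diagrams
without such vertices, between two reduced words. By \cite[Section~3]{EL},
modulo the one-colour relations any such combination is the retract of a
combination $\varphi$ of Temperley--Lieb diagrams. Now $\psi$ vanishes in every
small $2$-representation, in particular in the regular $2$-representation of
$\uS$, whose datum is non-zero. By Lemma~\ref{lemideal}, $\varphi=0$ in $\cA$.
So $\psi$ acts as zero in our Frobenius action too.
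\end{proof}

\subsection{Pure small $2$-representations}\label{s3.4}

\begin{theorem}\label{thmmain}
The $2$-category of pure small $2$-representations of $\cS$ is biequivalent to
the $2$-category of deformed Temperley--Lieb data. The $2$-representation
attached to a deformed datum has underlying category $\Zproj$. It is finitary,
transitive or simple if and only if the datum is.
\end{theorem}

\begin{proof}
Let $\M$ be small, and put $E=(E_s)\colon\M\to\C$ and $F=\bigoplus F_s$. The
monad $EF$ has components $E_sF_t$, on which $R$ acts in the middle. Let
$\mu_{stu}=1\otimes d_t\otimes1$. Condition (D1) holds by naturality, and (D2)
follows from \eqref{eqsing}. The product of $EF$ satisfies \eqref{eqmu}, so
$EF$ is the monad $Z$ of Subsection~\ref{s2.5}. By Lemma~\ref{lemassoc}, we
have obtained a deformed datum.

Conversely, start with a deformed datum. The category $\Zmod$ is $R$-linear,
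with $R$ acting on the component $N_s$ of a module through $Z_{ss}$. Put
$E_sN=N_s$ and let $F_s$ be its left adjoint, so that $E_sF_t=Z_{st}$. Each
pairing $\tau_s\mu_{sts}\colon Z_{st}Z_{ts}\to\one_s$ is the counit of an
adjunction. For $s\neq t$ it is $\eps_{st}$, and for $s=t$ it has copairing
$\eta_{ss}=\frac12(\alpha_s\otimes1+1\otimes\alpha_s)(\iota_s\otimes\iota_s)$.
Thus $Z$ is a Frobenius monad. Hence $E_t$ is also left adjoint to $F_t$, with
counit $\tau_t$ and with unit $u_t$ given by
\[
N_s\xrightarrow{\ \eta_{st}\ }Z_{st}Z_{ts}N_s\longrightarrow Z_{st}N_t.
\]
Consequently, $d_tu_t$ acts on $N_s$ through $\mu_{sts}\eta_{st}$. This equals
$\alpha_t\iota_s$: for $s=t$ this is clear, and for $s\neq t$ it follows from
\eqref{eqmu} and (D2). The other two relations in \eqref{eqsing} hold by the
definition of $Z_{ss}$. Formula \eqref{eqX} returns the original caps, and
hence the original cups. By Proposition~\ref{proppres}, $\Zmod$ is a small
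$2$-representation. Its subcategory $\Zproj$ is a pure $2$-representation with
the given deformed datum.

For small $\M$, consider the comparison functor $\Phi\colon\M\to\Zmod$,
$N\mapsto EN$. It is $R$-linear, commutes with $E_s$ and $F_s$, and preserves
$\iota_s$, $d_s$, $\tau_s$ and hence $u_s$. So it is a morphism of
$2$-representations. It is fully faithful on the objects $Fc$. If $\M$ is pure,
each object is a summand of some $Fc$, so $\Phi$ gives an equivalence
$\M\simeq\Zproj$. Both constructions are functorial for morphisms and
modifications, which proves the biequivalence.

In a pure $\M$, the counit $FEN\to N$ is a split epimorphism, and the unit
$c\to EFc$ is a split monomorphism. Hence $E$ and $F$ induce mutually inverse
bijections between the subrepresentations of $\M$ and of $\C$, and likewise
between their invariant ideals. They also carry additive generators to additive
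generators. Finite dimensionality of morphism spaces is preserved since
$\M(Fc,Fc')=\C(c,Zc')$ and $\C(EN,EN')=\M(FEN,N')$.
\end{proof}

\subsection{The small quotient}\label{s3.5}

\begin{theorem}\label{thmquot}
A pure small $2$-representation factors through $\uS$ if and only if its
deformation is trivial. Thus pure $2$-representations of $\uS$ are biequivalent
to Temperley--Lieb data.
\end{theorem}

\begin{proof}
Let $\mathscr{N}$ be the graded ideal generated by the endomorphisms
$1\otimes f\otimes1$ of $B_sB_t$, for $f\in V$, and the morphisms
$1\otimes d_t\otimes1\colon B_sB_tB_u\to B_sB_u$, where $s,t,u$ are distinct.
These are $F_sfE_t$ and $F_s\mu_{stu}E_u$. Hence $\mathscr{N}$ acts as zero if
and only if the deformation is trivial. In the trivial deformation of a
non-zero datum, $B_s$ acts non-trivially, and so does each $B_w$ with
$w\in\J$. Therefore $\mathscr{N}\subset\cI$, which proves one implication.

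Now let $\varphi\in\cI$ be a morphism between Bott--Samelson bimodules. For
trivially deformed data, $E_s\varphi F_t$ is given by a matrix of
$2$-morphisms of $\cA$ which does not depend on the datum. Indeed, this is true
for each generating morphism by the formulas for $Z$.

Suppose that one of its entries is non-zero. By Lemma~\ref{lemideal}, we can
obtain some $\id_{\one_r}$ from this matrix by whiskering, composing and taking
linear combinations. Between $F_r$ and $E_r$, all these operations are
performed by Soergel diagrams. So there is $\psi\in\cI\cap\End(B_r)$ which acts
as the identity for all trivially deformed data. Elements of positive degree in
$\End(B_r)=R\otimes_{R^r}R$ act nilpotently there. Hence the degree zero
component of $\psi$ is $\id_{B_r}$. This is impossible, as $\cI$ is graded.

Thus $E\varphi F=0$, and $\varphi$ acts as zero on $\Zproj$.
\end{proof}

\begin{corollary}\label{cordih}
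Assume that $\J$ is finite, and choose an edge of $\Gamma$ with the largest
label. The $2$-category of pure $2$-representations of $\uS$ is biequivalent
to that of the dihedral small quotient attached to this edge. The biequivalence
preserves and reflects being finitary, transitive and simple.
\end{corollary}

\begin{proof}
By \cite[Proposition~2]{KM}, $\Gamma$ is a tree and all its other edges have
label $3$. By Subsection~\ref{s2.3}, restriction of data to the chosen edge is
a biequivalence. Apply Theorems~\ref{thmmain} and \ref{thmquot}.
\end{proof}

\subsection{Removing purity}\label{s3.6}

An \emph{envelope} of a deformed datum is an $R$-linear category $\M$ with a
full subcategory $\M^\circ$, closed under isomorphisms, and an $R$-linear
functor $\Phi\colon\M\to\Zmod$ such that:
\begin{itemize}
\item $\Phi$ restricts to an equivalence $\M^\circ\to\Zproj$;
\item $\Phi$ is bijective on morphism spaces with source or target in
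$\M^\circ$;
\item for $N\in\M$ and $s\in S$, the lifts of $u_s\colon\Phi N\to B_s\Phi N$
and $d_s\colon B_s\Phi N\to\Phi N$ compose to $\alpha_s\id_N$.
\end{itemize}

\begin{proposition}\label{propenv}
Up to equivalence, small $2$-representations of $\cS$ correspond bijectively to
deformed data with an envelope. Those of $\uS$ correspond to trivially deformed
data with an envelope annihilated by $V^W$ and $\Sym^2V$.
\end{proposition}

\begin{proof}
For small $\M$, let $\M^\circ$ consist of the summands of the objects $Fc$ and
let $\Phi$ be the comparison functor. The second condition holds since $E$ and
$F$ are biadjoint on both $\M$ and $\Zmod$.

Conversely, given an envelope, define $B_sN\in\M^\circ$ by
$\Phi B_sN=B_s\Phi N$, and lift the structure maps. Apart from
$d_su_s=\alpha_s$, each relation in Proposition~\ref{proppres} is an equality
of morphisms with source or target in $\M^\circ$, so it can be checked in
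$\Zmod$. This gives the unique action for which $\Phi$ is a morphism.

For a trivial deformation, $\cI$ kills $\Zmod$, because each module is an
$E$-split quotient of a free one. So $\cI$ kills an envelope if and only if
$\cI\cap R$ does. By Theorem~\ref{thmquot} and the maximality of $\cI$, this
intersection is the annihilator of the functors $Z_{ss}$ of a non-zero
trivially deformed datum. It is generated by $V^W$ and $\Sym^2V$.
\end{proof}

\section{The deformation equations}\label{s4}

\subsection{The centre as a $W$-module}\label{s4.1}

Fix a datum. Put $\fz_s=\End(\one_s)$, and call $\fz=\bigoplus_s\fz_s$ the
\emph{centre}. For $s\neq t$, let $T_{st}\colon\fz_t\to\fz_s$ enclose an
element in a circle, that is,
$T_{st}(z)=\eps_{st}(1\otimes z\otimes1)\eta_{st}$. Put $T_{ss}=2$. Define
involutions $t$ of $\fz$ by
\[
t(z)_s=z_s-T_{st}z_t.
\]
They give an action of $W$. Indeed, let $m=m_{st}<\infty$. Enclosing by
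$p_{m-1}$ is the Chebyshev polynomial of degree $m-1$ in the operator
$T_{st}+T_{ts}$ on $\fz_s\oplus\fz_t$, so this polynomial vanishes. Hence so do
both alternating expressions for the Kazhdan--Lusztig element of $w_{st}$ in
terms of $1-s$ and $1-t$. Their equality is the braid relation.

\begin{lemma}\label{lempsi}
\begin{enumerate}[$($i$)$]
\item The $W$-equivariant maps $\Psi\colon\Sym^2V\to\fz$ are the maps
$\Psi=(\rho_s\partial_s)_s$, where the $\rho_s\colon V^s\to\fz_s$ are linear and
\begin{equation}\label{eqstar}
T_{st}\rho_t(g)=\rho_s\partial_s(\alpha_tg)\qquad(s\neq t,\ g\in V^t).
\end{equation}
\item If $m_{su}=2$, then $\rho_s(\alpha_u)=0$ and $\Psi(\alpha_s\alpha_u)=0$.
\item For a deformation, the actions $\rho_s$ of the $V^s$ satisfy
\eqref{eqstar}. The resulting $\Psi$ determines the actions of $R^s$ and $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equivariance gives $\Psi_s(sf)=-\Psi_s(f)$. So $\Psi_s$ factors through the
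surjection $\partial_s\colon\Sym^2V\to V^s$. Equivariance under $t$ in the
component $s$ is then \eqref{eqstar} for $g=\partial_tf$. This proves (i).

For (ii), take $t=u$ and $g=\alpha_s$ in \eqref{eqstar} to get
$\rho_s(\alpha_u)=0$. Then $z=\Psi(\alpha_s\alpha_u)$ has $z_s=0$, so $sz=z$.
Also $sz=-z$ by equivariance.

In (iii), \eqref{eqstar} is a case of (D2). The $\rho_s$ determine the action
on $X_{st}$ as $V=V^s+V^t$, and this determines the action on $\one_s$.
\end{proof}

For neighbours $s,t$, put
$c_{ts}=y_{ts}/a_{ts}=2\alpha_s/a_{ts}-\alpha_t\in V^t$. The next lemma uses
only (D1) and (D2) for $f\in V$, and does not involve $\mu$.

\begin{lemma}\label{lempath}
Let $s$ and $u$ be distinct commuting neighbours of $t$. Then $c_{ts}+c_{tu}$
acts as zero on $\C_t$, and $\alpha_t$ acts as $c_{ts}$ on $X_{st}$ and
$X_{ts}$.
\end{lemma}

\begin{proof}
The root $\alpha_u$ acts as zero on $\C_s$, and hence on $X_{st}$ and $X_{ts}$.
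So $\alpha_t$ acts on these as $-c_{tu}$. Now (D2), for $\eps_{ts}$ and
$f=\alpha_t$, reads $-a_{ts}c_{tu}=a_{ts}c_{ts}$ on $\C_t$.
\end{proof}

\subsection{Finite labels}\label{s4.2}

\begin{lemma}\label{lemann}
Let $\{s,t\}$ be an edge with finite label $m$. Let $\varphi$ be a linear
combination of diagrams in the colours $s,t$ with a common boundary of $n>0$
points, each diagram carrying one element of $\fz_s$ or $\fz_t$ in one region.
If every cap joining two cyclically consecutive boundary points kills
$\varphi$, then $\varphi=0$.
\end{lemma}

\begin{proof}
Let $X=X_{st}\oplus X_{ts}$, acting on $\C_s\times\C_t$. The spaces
$H_k=\Hom(\mathrm{Id},X^k)$ form a module over the annular category of $\cV_m$,
which acts by inserting a natural transformation into the hole. The idempotent
completion of the annular category of a complex spherical fusion category is
its Drinfeld centre, which is finite semisimple, see \cite{Ki,Mu}. So $H$ is a
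semisimple module.

The submodule $H'$ generated by $\varphi$ lies in the submodule generated by
$H_0$, and is a summand of it. Thus $H'$ is generated by $H'_0$. But every
annular diagram from $n$ points to no points begins with a cap joining
consecutive points. Hence $H'_0=0$, and so $H'=0$.
\end{proof}

\begin{theorem}\label{thmlin}
Assume that all labels are finite, and fix a datum. Each
$\Psi\in\Hom_W(\Sym^2V,\fz)$ defines actions of $R$ on the $X_{st}$.
Deformations correspond bijectively to pairs $(\Psi,\mu)$, where $\mu$ satisfies
its part of {\rm(D1)}, conditions {\rm(D4)} and {\rm(D6)}, and {\rm(D5)} for the
triangles of $\Gamma$. In particular, if $\Gamma$ has no triangles, then
\[
\{\text{deformations}\}\ \cong\ \Hom_W(\Sym^2V,\fz).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lempsi}, we only need to construct a deformation from
$(\Psi,\mu)$. Let $\{s,t\}$ be an edge and put $a=a_{st}$.

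\emph{The action of $R$.} For $g\in V^s\cap V^t$, consider
$\rho_s(g)\otimes1-1\otimes\rho_t(g)\in\End(X_{st})$. Its two closures are
$a\rho_s(g)-T_{st}\rho_t(g)$ and $T_{ts}\rho_s(g)-a\rho_t(g)$. They vanish by
\eqref{eqstar}, so the element itself vanishes by Lemma~\ref{lemann}. Hence
$V=V^s+V^t$ acts on $X_{st}$ by commuting operators, and we get an action of
$R$. Central elements slide along caps and cups, and therefore so does $R$.
Condition (D2) holds for $f\in V^s$ by the circle relation and for $f\in V^t$
by \eqref{eqstar}.

\emph{Condition} (D3). Let $\varphi$ be its left hand side minus its right hand
side. By (D2) for linear $f$, we have
\[
\eps\varphi=\eps\big((2\alpha_t-a\alpha_s-y_{st})\otimes1\big)=0,
\]
and similarly $\varphi\eta=0$. Closing the right strand gives the endomorphism
$a\alpha_t+y_{ts}-2\alpha_s=0$ of $X_{st}$. The left strand is symmetric. By
Lemma~\ref{lemann}, $\varphi=0$.

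\emph{Condition} (D5). For triangles it is assumed. If $s,u$ are commuting
neighbours of $t$, then Lemma~\ref{lempath} gives
$\alpha_t\otimes1+1\otimes\alpha_t=c_{ts}+c_{tu}=0$ on $X_{st}X_{tu}$, as
required. In the other cases $X_{st}X_{tu}=0$.

\emph{The action of $R^t$.} Precompose (D3) and (D5) with
$\alpha_t\otimes1-1\otimes\alpha_t$, which is killed by $\eps$ and by $\mu$.
We get $\alpha_t^2\otimes1=1\otimes\alpha_t^2$ on $X_{st}X_{tu}$ for all
neighbours $s,u$ of $t$, equal or not. Fix $u$ and close the right strand. It
follows that, for every $s$, the polynomial $\alpha_t^2$ acts on $X_{st}$ as
\[
a_{tu}^{-1}\eps_{tu}(\alpha_t^2\otimes1)\eta_{tu}\in\fz_t.
\]
By sliding, the same holds on $X_{ts}$. Together with $\rho_t$, this element
defines an action of $R^t=(\Sym V^t)[\alpha_t^2]$ on $\one_t$ satisfying (D1).

Finally, (D2) is $R^s$-linear in $f$, so it holds for all $f$ when $s,t$ are
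neighbours. When they commute, it holds because $\rho_s(\alpha_t)=0$.
\end{proof}

\subsection{Examples}\label{s4.3}

We assume here that $V=Q$.

\emph{Type $I_2(m)$, $m<\infty$.} The space $V^s$ is spanned by $y_{st}$, and
$\partial_s(\alpha_ty_{ts})=(2-a_{st}^2)y_{st}$. So deformations are the
elements $z\in\fz$ with
\[
(T_{st}+T_{ts})z=-2\cos(2\pi/m)\,z.
\]
Consider a semisimple datum with Dynkin diagram $\Omega$. The two entries of
$T_{st}+T_{ts}$ at an edge of the tree $\Omega$ are mutually inverse. So this
operator is conjugate to the adjacency matrix, whose eigenvalues are
$2\cos(\pi e/m)$ for the exponents $e$ of $\Omega$. Hence a non-trivial
deformation exists if and only if $m-2$ is an exponent, that is, if and only if
$\Omega$ is of type $A$.

\emph{Type $A_n$, $n\geq2$.} A datum is a single category $\C_s$, and
$\fz\cong V\otimes\fz_s$. As $V$ occurs once in $\Sym^2V$, deformations are
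the elements of $\fz_s$.

\emph{Type $B_n$, $n\geq3$.} Let $s$ be the leaf on the edge labelled $4$, and
let $t$ be its neighbour. The module $\Sym^2V$ has three irreducible summands.
One is trivial and one contains a product of two commuting simple roots, so
$\Psi$ kills both. The third is the reflection module $U$ of the quotient $S_n$
of $W$, on which $s$ acts trivially. Thus $\Psi_s=0$. The remaining components
form an $S_n$-map from $U$ to $\bigoplus_{r\neq s}\fz_r\cong U\otimes\fz_t$,
that is, an element of $\fz_t$. It gives a $W$-map to $\fz$ exactly when it
lies in $\ker T_{st}$. This kernel is non-zero for the semisimple datum with
two simple objects in $\C_t$ and one in $\C_s$.

\subsection{Types in which the roots act as zero}\label{s4.4}

We now allow infinite labels. A \emph{central character} of a datum is a linear
map
\[
\chi\colon V/Q\longrightarrow
\{z\in\fz: z_s\otimes1=1\otimes z_t\text{ on every }X_{st}\}.
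\]
A \emph{potential} is a family $\mu$ which satisfies (D4), (D6) and
$\delta_{stu}\mu_{stu}=0$. Without triangles, the only potential is zero.

\begin{theorem}\label{thmrigid}
A central character and a potential always define a deformation, in which $R$
acts through $\chi$. If $\Gamma$ is not complete and $W$ is not of type $A_n$,
$B_n$, $\widetilde{A}_n$ or $\widetilde{C}_n$, then every deformation is
obtained in this way from a unique pair.
\end{theorem}

\begin{proof}
For the first claim, (D2) holds because
$\partial_s(\alpha_tf)=a_{st}f+s(\alpha_t)\partial_sf$, and the other
conditions are immediate.

For the second, it suffices to show that $Q$ acts as zero on every $X_{st}$.
Indeed, the action of $V^s$ on $\one_s$ then factors through
$V^s/(Q\cap V^s)=V/Q$. This defines $\chi$, and (D5) becomes $\delta\mu=0$.
Note that $|S|\geq3$.

\emph{Suppose that $\Gamma$ has no triangles.} Call an edge $\{s,t\}$
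\emph{null} if $\alpha_s$ and $\alpha_t$ act as zero on $X_{st}$. Any edge can
be written as $\{s,t\}$ where $t$ has another neighbour. Put $a=a_{st}$. By
Lemma~\ref{lempath},
\begin{equation}\label{eqedge}
\alpha_t=c_{ts},\quad\text{that is,}\quad\alpha_s=a\alpha_t,
\qquad\text{on }X_{st}.
\end{equation}
The edge is null in each of the following cases.
\begin{itemize}
\item $m_{st}\geq5$. Condition (D2) for $f=\alpha_s-a\alpha_t$ gives
$(1-a^2)y_{st}=0$ on $\C_s$. As $a^2\notin\{1,2\}$, the linearly independent
forms $y_{st}$ and $\alpha_s-a\alpha_t$ both act as zero on $X_{st}$.
\item $m_{st}=4$ and $s$ has another neighbour too. Then
$\alpha_t=a\alpha_s$ as well, and $a^2=2$.
\item $t$ has three neighbours $s,u,v$. The pairwise sums of $c_{ts}$, $c_{tu}$
and $c_{tv}$ act as zero on $\C_t$, hence so does $c_{ts}$.
\end{itemize}
If none of these cases occurs, then $\Gamma$ is a path or a cycle, and all its
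labels are $3$ except for possible labels $4$ on end edges. These are the
excluded types. So some edge $\{s,t\}$ is null.

Then $c_{ts}$ acts as zero on $\C_t$, and so does $c_{tu}$ for each other
neighbour $u$ of $t$. By \eqref{eqedge}, the edge $\{u,t\}$ is null. As
$\Gamma$ is connected, all edges are null. Finally, any $v\notin\{s,t\}$
commutes with $s$ or with $t$, so $\alpha_v$ acts as zero on $X_{st}$.

\emph{Suppose that $\Gamma$ has a triangle.} Then $|S|\geq4$, and $W$ is
neither finite nor affine. For such irreducible $W$, the theorem of Benoist and
de la Harpe \cite{BH} says that the Zariski closure $G$ of $W$ in $GL(Q)$ is
the group of all isometries of the form $(\alpha_s,\alpha_t)=a_{st}$ which fix
its radical pointwise.

Choose commuting $s\neq u$. By Lemma~\ref{lempsi}, the subspace
$\ker\Psi\cap\Sym^2Q$ contains $\alpha_s\alpha_u$. It is stable under $W$, and
hence under $G$. Let $r\in S$ and let $\gamma\in Q\cap V^r$ satisfy
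$(\gamma,\gamma)=2$. By Witt's theorem, applied modulo the radical, some element
of $G$ sends $(\alpha_s,\alpha_u)$ to $(\alpha_r,\gamma)$. Therefore
$2\rho_r(\gamma)=\Psi_r(\alpha_r\gamma)=0$. The form has rank at least $2$, so
such $\gamma$ span $Q\cap V^r$.

It remains to see that $Q=(Q\cap V^r)+(Q\cap V^t)$ for neighbours $r,t$, that
is, that $\partial_r$ and $\partial_t$ are linearly independent on $Q$. This is
clear if $m_{rt}<\infty$. Otherwise, evaluate them on $\alpha_r$ and on the
root of a third vertex which is a neighbour of $r$ or $t$.
\end{proof}

\subsection{When the small quotient suffices}\label{s4.5}

\begin{theorem}\label{thmcrit}
The following conditions are equivalent.
\begin{enumerate}[$($a$)$]
\item Every pure small $2$-representation of $\cS$ factors through $\uS$.
\item Every finitary transitive $2$-representation with apex $\J$ factors
through $\uS$.
\item $\Gamma$ has no triangles, $V=Q$, and $W$ is not of type $A_n$, $B_n$ or
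$I_2(m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The equality $V=Q$ excludes the affine types. So (c) implies (a) by
Theorems~\ref{thmrigid} and \ref{thmquot}. Clearly (a) implies (b). Assuming
that (c) fails, we construct a finitary transitive datum with a non-trivial
deformation.

There is a non-zero finitary semisimple datum for every $\Gamma$. To see this,
take all $\C_s$ to be $\mathrm{Vec}^N$, with $N$ sufficiently divisible. On an
edge with finite label $m$, let $X_{st}=X_{ts}$ be the generator of $\cV_m$
acting on a sum of copies of $\cV_m$. On an edge with infinite label, tensor
with $\mathbb{C}^2$ and use a symplectic form as the cap. This datum is a direct
sum of transitive ones.

If $V\neq Q$, take a non-zero scalar central character on one of the summands.
If $V=Q$ and $W$ is of type $A_n$, $B_n$ or $I_2(m)$, use
Subsection~\ref{s4.3}.

It remains to treat a triangle $\{s,t,u\}$. Compose $X_{st}$ with a permutation
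of the simple objects, and $X_{ts}$ with its inverse, so that
$H=\Hom(X_{st}X_{tu}X_{us},\one_s)$ becomes non-zero. Rotation through a full
turn is an automorphism $\theta$ of the finite dimensional space $H$. Choose an
eigenvector $\omega$.

Let $\Lambda=\mathbb{C}[x]/(x^2)$ and $\lambda\in\mathbb{C}^\times$. Let
$\sigma$ be the autoequivalence of $\Lambda$-proj induced by
$x\mapsto\lambda x$. Tensor all $\C_r$ with $\Lambda$-proj, and twist $X_{st}$
by $\sigma$ and $X_{ts}$ by $\sigma^{-1}$. This is again a datum.
Multiplication by $x$ is a natural transformation $\sigma\to\mathrm{Id}$, and a
full turn conjugates it by $\sigma^{\pm1}$, so multiplies it by
$\lambda^{\pm1}$. For suitable $\lambda$, the product $\omega\boxtimes x$ is
therefore invariant under a full turn.

Its rotations define $\mu_{stu}$, $\mu_{tus}$ and $\mu_{ust}$ satisfying (D4).
Put all other components of $\mu$ equal to zero. Then $\delta\mu=0$, since the
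two factors belong to opposite orientations of a triangle. Both sides of (D6)
vanish, since each involves two different triangles. So $\mu$ is a non-zero
potential. The new datum is still a direct sum of finitary transitive ones, and
$\mu$ is non-zero on one of them.
\end{proof}

\section{Finitary transitive $2$-representations and their underlying
categories}\label{s5}

\subsection{Classification}\label{s5.1}

In this subsection all labels are finite. Consider a finite connected simple
graph $\Theta$ whose vertices are coloured by $S$ and whose edges join
neighbouring colours. Call it \emph{admissible} if, for each edge $\{s,t\}$ of
$\Gamma$, all components of the full subgraph on the colours $s,t$ are simply
laced Dynkin diagrams with Coxeter number $m_{st}$. By Subsection~\ref{s2.3},
such a graph defines a finitary semisimple transitive datum $\C^\Theta$, whose
simple objects are the vertices. Every such datum arises in this way, and
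isomorphisms of coloured graphs lift to equivalences.

Let $\cD_\Theta$ be the monoidal category of endomorphisms of the datum
$\C^\Theta$. An algebra $\Lambda$ in $\cD_\Theta$ is \emph{local} if it has a
nilpotent ideal with quotient $\one$. Such an algebra is a monad on $\C^\Theta$
which commutes with the $X_{st}$. So the summands of free $\Lambda$-modules form
a datum $\C^{\Theta,\Lambda}$. For a pair $(\Psi,\mu)$ on this datum as in
Theorem~\ref{thmlin}, denote the corresponding $2$-representation by
$\mathbf{M}(\Theta,\Lambda,\Psi,\mu)$.

\begin{theorem}\label{thmfin}
Assume that all labels of $\Gamma$ are finite.
\begin{enumerate}[$($i$)$]
\item Up to equivalence, the finitary transitive $2$-representations of $\cS$
with apex $\J$ are exactly the $\mathbf{M}(\Theta,\Lambda,\Psi,\mu)$. Those of
$\uS$ are the ones with $\Psi=0$ and $\mu=0$.
\item Two quadruples give equivalent $2$-representations if and only if their
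graphs are isomorphic and, after identifying these, some invertible
$\Lambda'$-$\Lambda$-bimodule in $\cD_\Theta$ carries $(\Psi,\mu)$ to
$(\Psi',\mu')$.
\item Assume that $\J$ is finite and let $m$ be the largest label. Then $\mu=0$,
admissible graphs correspond to bipartite simply laced Dynkin diagrams with
Coxeter number $m$, and $\cD_\Theta$ is a fusion category. The equivalences in
{\rm(ii)} are those induced by algebra isomorphisms
$g\Lambda g^{-1}\cong\Lambda'$ with $g\in\cD_\Theta$ invertible.
\end{enumerate}
\end{theorem}

\begin{proof}
The datum $\C^{\Theta,\Lambda}$ is finitary, and its quotient by a nilpotent
invariant ideal is $\C^\Theta$. So it is transitive. Conversely, let $\C$ be a
finitary transitive datum.

\emph{The radical of $\C$ is invariant.} Fix an edge and consider the action of
$\cV_m$ on $\C_s\times\C_t$. The regular element of the fusion ring is a
positive multiple of an idempotent. It acts on the split Grothendieck group by
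a non-negative matrix with positive diagonal. By \cite{Fl}, a non-negative
idempotent matrix with positive diagonal is a direct sum of positive blocks.
Hence the indecomposable objects split into disjoint transitive orbits. The
image of a morphism between different orbits is clearly radical.

On one orbit, consider the simple transitive quotient. By
\cite[Theorem~2]{KMMZ}, a $1$-morphism in the apex of a simple transitive
$2$-representation of a fiat $2$-category sends every object of the
abelianization to a projective object. The identity lies in the only cell of
$\cV_m$, so our quotient is semisimple. Its kernel is invariant and contains no
non-zero identity morphism, so it is the radical.

We obtain a quotient morphism $\pi\colon\C\to\C^\Theta$ with nilpotent kernel,
for some admissible $\Theta$.

\emph{The morphism $\pi$ has a section.} On a fixed edge, $\C^\Theta$ is the
category of modules over a separable algebra $A$ in $\cV_m$, by \cite{Os} and
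\cite[Theorem~2.18]{ENO}. Module functors from it to a $\cV_m$-module
$\mathcal{N}$ are the same as $A$-modules in $\mathcal{N}$, and each of these
is a summand of a free one. Morphisms $Ac\to Ac'$ of free modules are morphisms
$c\to Ac'$ in $\mathcal{N}$. Thus $\pi$ induces a full functor with nilpotent
kernel on $A$-modules. Free modules and idempotents lift, so this functor is
bijective on isomorphism classes. Therefore, on each edge, $\pi$ has a section,
unique up to isomorphism.

At a common vertex $s$, the sections for two edges are isomorphic over $\pi$,
because $\C^\Theta_s$ is semisimple. As the structures on different edges are
independent, the sections glue to a morphism $\sigma\colon\C^\Theta\to\C$.

The functor $\sigma$ is essentially surjective. It has a right adjoint
$\sigma^R$, which is a morphism of data since the $X_{st}$ have adjoints. Put
$\Lambda=\sigma^R\sigma$. Then $\C(\sigma c,\sigma c')=\C^\Theta(c,\Lambda c')$,
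so $\C\simeq\C^{\Theta,\Lambda}$. Moreover, $\pi$ gives an algebra map
$\Lambda\to\one$ with nilpotent kernel. Claim (i) now follows from
Theorems~\ref{thmmain}, \ref{thmquot} and \ref{thmlin}.

An equivalence $G\colon\C^{\Theta,\Lambda}\to\C^{\Theta',\Lambda'}$ preserves
radicals. So it induces an equivalence $g\colon\C^\Theta\to\C^{\Theta'}$, and
we may take $\Theta=\Theta'$. By the Eilenberg--Watts argument, $G$ is the
tensor product with the bimodule $(\sigma')^RG\sigma\in\cD_\Theta$, which is
invertible. Conversely, an invertible bimodule gives an equivalence of data.
This proves (ii).

If $\J$ is finite, then $\Gamma$ is a tree and data reduce to one edge, as in
Corollary~\ref{cordih}. The category $\cD_\Theta$ is the colour-preserving part
of a category dual to $\cV_m$, so it is fusion by \cite[Theorem~2.18]{ENO}.
Uniqueness of the section on one edge gives $G\sigma\cong\sigma'g$. Hence $G$
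is induced by an isomorphism $g\Lambda g^{-1}\cong\Lambda'$, which proves
(iii).
\end{proof}

\subsection{Quiver and relations}\label{s5.2}

By Theorem~\ref{thmmain}, the underlying category of
$\mathbf{M}(\Theta,\Lambda,\Psi,\mu)$ is additively generated by objects $P_v$
indexed by the vertices of $\Theta$. For $v$ of colour $s$ and $w$ of colour
$t$, we have
\[
\Hom(P_v,P_w)=\C^\Theta(v,Z_{st}\Lambda w),
\]
and composition is given by the products of $\Lambda$ and $Z$.

Let $\J$ be finite, $\Lambda=\one$ and $\Psi=0$. Then $\End(P_v)$ is the algebra
of dual numbers, each edge of $\Theta$ carries one arrow in each direction, and
paths of length two between different vertices vanish. As $\Theta$ is a tree,
the arrows can be rescaled to give its zig-zag category. This recovers
\cite[Theorem~11]{KM}.

Now let $\Gamma$ be a simply laced tree and $V=Q$. Then $\Theta=\Gamma$, and
$\Lambda$ is an ordinary finite dimensional local algebra. If $\Gamma$ has a
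branch vertex, then $\Psi=0$ by Theorem~\ref{thmrigid}, and the underlying
algebra is the zig-zag algebra of $\Gamma$ tensored with $\Lambda$.

In type $A_n$, the map $\Psi$ is a central element $c\in\Lambda$, and
$\alpha_i=-\alpha_{i+1}=c$ on $X_{i,i+1}$. Let $x_i$ and $x_i^*$ generate
$X_{i,i+1}$ and $X_{i+1,i}$, with $\eps(x_i\otimes x_i^*)=1$. By \eqref{eqmu},
$2x_ix_i^*=c+\alpha_i$ and $2x_i^*x_i=c-\alpha_{i+1}$. So the underlying algebra
is the path algebra over $\Lambda$ of the double quiver of $\Gamma$, modulo
\begin{gather*}
x_ix_{i+1}=x_{i+1}^*x_i^*=0,\qquad x_ix_i^*x_i=cx_i,\qquad
x_i^*x_ix_i^*=cx_i^*,\\
x_ix_i^*+x_{i-1}^*x_{i-1}=ce_i\qquad(1<i<n).
\end{gather*}

\subsection{An example with an infinite label}\label{s5.3}

Theorem~\ref{thmfin} does not extend to infinite labels, even for simple
$2$-representations of $\uS$. Let $W$ be infinite dihedral, let
$\Lambda=\mathbb{C}[x]/(x^2)$, and put $\C_s=\C_t=\Lambda$-proj. The functor
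$P=\Lambda\otimes_{\mathbb{C}}-$ is self-adjoint. Take
\[
X_{st}=X_{ts}=(\mathrm{Id}\otimes\mathbb{C}^2)\oplus(P\otimes\mathbb{C}^2),
\]
where the two copies of $\mathbb{C}^2$ carry the bilinear forms
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&1\\ \sqrt{-1}&0\end{smallmatrix}\right)$. Their
circle values are $-2$ and $0$, so this is a datum. It is simple, since
$P(x\cdot\id_\Lambda)$ has an isomorphism as a component.

By Theorems~\ref{thmmain} and \ref{thmquot}, we obtain a finitary simple
transitive $2$-representation of $\uS$. Its indecomposable objects have
endomorphism algebra $\Lambda[\alpha]/(\alpha^2)$, of dimension four. So its
underlying category is not the zig-zag category of any graph.

\begin{thebibliography}{MMMTZ}

\bibitem[BH]{BH} Y.~Benoist, P.~de la Harpe. Adh\'erence de Zariski des groupes
de Coxeter. Compos. Math. {\bf 140} (2004).

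\bibitem[Be]{Be} J.~Bernstein. Trace in categories. In: Operator algebras,
unitary representations, enveloping algebras, and invariant theory. Progr.
Math. {\bf 92}, Birkh\"auser, 1990.

\bibitem[CM]{CM} A.~Chan, V.~Mazorchuk. Diagrams and discrete extensions for
finitary $2$-representations. Math. Proc. Cambridge Philos. Soc. {\bf 166}
(2019).

\bibitem[El]{El} B.~Elias. The two-color Soergel calculus. Compos. Math.
{\bf 152} (2016).

\bibitem[EL]{EL} B.~Elias, N.~Libedinsky. Indecomposable Soergel bimodules for
universal Coxeter groups. Trans. Amer. Math. Soc. {\bf 369} (2017).

\bibitem[EW1]{EW1} B.~Elias, G.~Williamson. The Hodge theory of Soergel
bimodules. Ann. of Math. {\bf 180} (2014).

\bibitem[EW2]{EW2} B.~Elias, G.~Williamson. Soergel calculus. Represent. Theory
{\bf 20} (2016).

\bibitem[ENO]{ENO} P.~Etingof, D.~Nikshych, V.~Ostrik. On fusion categories.
Ann. of Math. {\bf 162} (2005).

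\bibitem[EO]{EO} P.~Etingof, V.~Ostrik. Module categories over representations
of $SL_q(2)$ and graphs. Math. Res. Lett. {\bf 11} (2004).

\bibitem[Fl]{Fl} P.~Flor. On groups of non-negative matrices. Compositio Math.
{\bf 21} (1969).

\bibitem[HL]{HL} E.~Heng, A.~Licata. Stability conditions and Artin--Tits
groups. arXiv:2412.15919.

\bibitem[Jo]{Jo} V.~Jones. The annular structure of subfactors. In: Essays on
geometry and related topics. Monogr. Enseign. Math. {\bf 38}, 2001.

\bibitem[KMMZ]{KMMZ} T.~Kildetoft, M.~Mackaay, V.~Mazorchuk, J.~Zimmermann.
Simple transitive $2$-representations of small quotients of Soergel bimodules.
Trans. Amer. Math. Soc. {\bf 371} (2019).

\bibitem[Ki]{Ki} A.~Kirillov, Jr. String-net model of Turaev--Viro invariants.
arXiv:1106.6033.

\bibitem[KM]{KM} H.~Ko, V.~Mazorchuk. $2$-representations of small quotients of
Soergel bimodules in infinite types. arXiv:1809.11113.

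\bibitem[La]{La} A.~Lauda. Frobenius algebras and ambidextrous adjunctions.
Theory Appl. Categ. {\bf 16} (2006).

\bibitem[MMMTZ]{MMMTZ} M.~Mackaay, V.~Mazorchuk, V.~Miemietz, D.~Tubbenhauer,
X.~Zhang. Simple transitive $2$-representations of Soergel bimodules for finite
Coxeter types. Proc. Lond. Math. Soc. {\bf 126} (2023).

\bibitem[MMV]{MMV} M.~Mackaay, V.~Miemietz, P.~Vaz. Almost finitary
birepresentation theory and applications to affine Soergel bimodules.
arXiv:2604.20604.

\bibitem[MT]{MT} M.~Mackaay, D.~Tubbenhauer. Two-color Soergel calculus and
simple transitive $2$-representations. Canad. J. Math. {\bf 71} (2019).

\bibitem[MM]{MM} V.~Mazorchuk, V.~Miemietz. Isotypic faithful
$2$-representations of $\mathcal{J}$-simple fiat $2$-categories. Math. Z.
{\bf 282} (2016).

\bibitem[Mu]{Mu} M.~M\"uger. From subfactors to categories and topology II. The
quantum double of tensor categories and subfactors. J. Pure Appl. Algebra
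{\bf 180} (2003).

\bibitem[Os]{Os} V.~Ostrik. Module categories, weak Hopf algebras and modular
invariants. Transform. Groups {\bf 8} (2003).

\bibitem[St]{St} R.~Street. Frobenius monads and pseudomonoids. J. Math. Phys.
{\bf 45} (2004).

\bibitem[Xu]{Xu} T.~Xu. On the subregular $J$-rings of Coxeter systems.
arXiv:1702.01338.

\end{thebibliography}

\end{document}
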